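\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem*{nnthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Tr}{Tr}

\parskip=\medskipamount

\title[Theta Series over Totally Real Fields]{Theta Series of Ternary
Lattices and Quaternion Orders over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

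\begin{document}
\subjclass[2020]{Primary 11E12; Secondary 11E20, 11F27, 11R52}
\keywords{Ternary lattice, theta series, quaternion order, embedding number}

\begin{abstract}
A theorem of Schiemann says that a positive definite ternary lattice
over $\Z$ is determined by its theta series. Goren and Love proved the
same for maximal orders in definite rational quaternion algebras of
prime discriminant. We show that these statements do not extend to
totally real fields. In each degree, all but finitely many of the
totally real fields which embed in $\Q_2$ carry non-isometric definite
ternary lattices with the same theta series. They also carry
non-isomorphic definite quaternion orders into which every quadratic
order has equally many embeddings. This applies to $\Q(\sqrt D)$ for
every squarefree $D\equiv1\pmod 8$ with $D>409$. The two members of a
pair differ at a single prime, and an ideal class decides whether they
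are isometric. We also exhibit two non-isomorphic maximal orders over
$\Q(\sqrt{17})$ with the same theta series.
\end{abstract}

\maketitle

\section{Introduction}

How much of a positive definite quadratic form can be recovered from
its representation numbers? The question goes back at least to Witt
\cite{Witt}, who found two inequivalent forms in sixteen variables with
the same theta series. Milnor \cite{Milnor} later turned this pair into
the first example of isospectral manifolds.

We begin by recalling what is known over $\Z$. The number of variables
in such examples was lowered in stages, until Schiemann \cite{Sch90}
found a pair in four variables. Conway and Sloane \cite{CS} placed it
in a family, which was studied further by Cervi\~no and Hein \cite{CH}.
By a long computer-assisted argument in reduction theory, Schiemann
\cite{Sch97} showed that four is the minimum.

\begin{nnthm}[Schiemann]
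Two positive definite ternary $\Z$-lattices with the same theta series
are isometric.
\end{nnthm}

Bureau and Morales \cite{BM} proved the analogue over $\F_q[t]$ when
$q$ is odd and large in terms of the successive minima of the lattice.

Schiemann's theorem has a consequence for embeddings of orders. Let
$\R$ be an order in a definite quaternion algebra over $\Q$. The
numbers of embeddings of the quadratic orders into $\R$ are the
representation numbers of a ternary lattice, the Gross lattice, and
this lattice determines $\R$. So $\R$ is determined by its embedding
numbers; see Chevyrev and Galbraith \cite{CG} for maximal orders, and
Luo, Wang and Zhou \cite{LWZ} for general ones. Goren and Love
\cite{GL} showed that for certain maximal orders it is enough to know
the number of elements of each reduced norm.

\begin{nnthm}[Goren--Love]
Let $B$ be the quaternion algebra over $\Q$ ramified at a prime $p$
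and at $\infty$. Two maximal orders of $B$ with the same theta series
are isomorphic.
\end{nnthm}

Indefinite algebras over number fields behave quite differently.
There, non-isomorphic maximal orders often contain the same quadratic
orders. This underlies the isospectral manifolds of Vign\'eras
\cite{Vig}, and the exceptions are governed by the selectivity theorem
of Chinburg and Friedman \cite{CF}. Those results depend on strong
approximation, which is not available for definite algebras.

This leaves the definite case over a totally real field $K$. Goren
and Love name it in \cite{GL} as a subject for future work, and in
\cite{GL2} they extend the other main theorem of \cite{GL}, on
generating sets, to such fields. To our knowledge, neither of the two
theorems above has been proved or disproved over any $K\ne\Q$.

We show here that both can fail. Say that \emph{Schiemann's theorem
fails over $K$} if there are two totally positive definite ternary
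$\O_K$-lattices which are not isometric and which represent each
element of $K$ equally often. We prove that it fails
\begin{enumerate}
\item over all but finitely many of the totally real fields of a given
degree which embed in $\Q_2$;
\item over $\Q(\sqrt D)$ for every squarefree $D>1$ with
$D\equiv1\pmod8$, with at most ten exceptions, the largest being
$D=409$;
\item over some finite totally real extension of any given totally
real field.
\end{enumerate}
Over each of these fields we also obtain non-isomorphic, totally
definite quaternion orders which have the same embedding numbers.
Separately, we show that two non-isomorphic \emph{maximal} orders over
$\Q(\sqrt{17})$ have the same theta series. The proofs need no machine
computation.

The idea of the main construction is as follows. Let $L/K$ be a CM
extension, and glue a binary lattice $\fa\subset L$ to $\O_K$ at a
prime $\fp$ which is inert in $L$. This can be done in two ways which
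are mirror images of each other. If $L$ has enough roots of unity,
then on any single vector the reflection agrees modulo $\fp^2$ with a
rotation by a root of unity, and so the two lattices have the same
theta series. An isometry between them, however, would have to be a
global reflection preserving $\fa$, and the class group of $L$ can
forbid this. The device of matching vectors by a map which is only
piecewise an isometry is that of Conway and Sloane \cite{CS}. The
obstruction from the class group is what lets us use it in rank three.

We do not decide whether Schiemann's theorem fails over every
$K\neq\Q$. Nor do our examples include the endomorphism rings of the
superspecial abelian varieties considered in \cite{GL2}.

The main result is Theorem~\ref{thm:main}, and
Example~\ref{ex:113} gives an explicit pair of forms. Maximal orders
are treated in section~\ref{sec:maximal}.

\section{Local Results}\label{sec:local}

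Fix a prime $p$ and put $m=p(p+1)$. Let $\zeta_m$ be a primitive $m$th
root of unity, let $\mu$ be the group it generates, and set
\[
E=\Q_p(\zeta_m),\qquad F=\Q_p(\zeta_m+\zeta_m^{-1}).
\]
The case to keep in mind is $p=2$, where $F=\Q_2$,
$E=\Q_2(\sqrt{-3})$ and $\mu$ has order six. Write $\O_F$ and $\O_E$
for the rings of integers, and $\fp$ for the maximal ideal of $\O_F$.

The Galois group of $E/\Q_p$ consists of the classes in
$(\Z/m\Z)^\times$ which are $\pm1$ modulo $p+1$. The inertia group
consists of those which are $1$ modulo $p+1$. Since $p+1>2$, the class
$-1$ lies in the Galois group but not in the inertia group. Hence $E/F$
is an unramified quadratic extension, $F$ has residue field $\F_p$, and
the nontrivial automorphism $x\mapsto\bar x$ of $E/F$ inverts the
elements of $\mu$. Put
\[
E^1=\{t\in E: t\bar t=1\},\qquad U=E^1\cap(1+\fp^2\O_E).
\]

\begin{lemma}\label{lem:roots}
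We have $E^1=\mu\times U$.
\end{lemma}

\begin{proof}
Let $\eta\in\mu$ with $\eta\neq1$. Then $1-\eta$ is a unit unless
$\eta$ has order $p$. In that case it is a uniformizer, because
$E/\Q_p$ has ramification index $p-1$. So $\mu\cap U=\{1\}$.

The group $E^1/U$ injects into the kernel of the norm
$(\O_E/\fp^2\O_E)^\times\to(\O_F/\fp^2)^\times$. This norm is
surjective since $E/F$ is unramified. Its kernel therefore has order
$p^2(p^2-1)/(p(p-1))=m$, which is the order of $\mu$.
\end{proof}

For $x\in E^\times$, let $\zeta(x)$ be the unique element of $\mu$
such that
\begin{equation}\label{eq:zeta}
\zeta(x)\,x\in U\bar x,
\end{equation}
and put $\zeta(0)=1$. Clearly $\zeta(cx)=\zeta(x)$ for $c\in F^\times$.
For $\eta\in\mu$ and $x\neq0$ we have $\zeta(\eta x)=\eta^{-2}\zeta(x)$.
Taking $\eta=\zeta(x)$ shows that $x\mapsto\zeta(x)x$ is an involution
of the set $E$. It preserves $x\bar x$, although it is not additive.

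Choose $w\in\O_E$ such that $w+\bar w$ and $w-\bar w$ are both units.
This is possible because $\F_{p^2}$ is not the union of two
$\F_p$-lines. When $p=2$, a primitive cube root of unity will do. Let
$I=\fp+\fp^2\O_E$, an $\O_F$-lattice in $E$ with $\bar I=I$. Define two
$\O_F$-lattices of rank three by
\begin{align*}
A^+&=\{(x,y)\in\O_E\oplus\O_F : x-wy\in I\},\\
A^-&=\{(x,y)\in\O_E\oplus\O_F : x-\bar wy\in I\}.
\end{align*}
They are interchanged by the reflection $(x,y)\mapsto(\bar x,y)$.

\begin{lemma}\label{lem:local}
The lattices $A^\pm$ have the following properties.
\begin{enumerate}
\item Each is stable under $(x,y)\mapsto(ux,y)$ for all $u\in U$.
\item For $(x,y)\in E\oplus F$, we have $(x,y)\in A^+$ if and only if
$(\zeta(x)x,y)\in A^-$.
\item No map $(x,y)\mapsto(tx,\epsilon y)$ with $t\in E^1$ and
$\epsilon=\pm1$ carries $A^+$ onto $A^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
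For $u\in U$ and $x\in\O_E$ we have $(u-1)x\in\fp^2\O_E\subset I$,
which gives (1). Next, $(x,y)\in A^+$ if and only if
$(\bar x,y)\in A^-$. So (2) follows from (1) and \eqref{eq:zeta}.

Suppose there is a map as in (3). Looking at the vectors with $y=0$, we
find $tI=I$. Hence $t\fp\subset\fp+\fp^2\O_E$, that is,
$t\in\O_F+\fp\O_E$. It follows that $t^2\equiv t\bar t=1$, and so
$t\equiv\pm1$, modulo $\fp\O_E$. Now $(w,1)\in A^+$, so
$(tw,\epsilon)\in A^-$. Therefore
$tw-\epsilon\bar w\in I\subset\fp\O_E$. Then one of $w\pm\bar w$ is
not a unit, contrary to the choice of $w$.
\end{proof}

\section{Lattices and Orders over Totally Real Fields}

From now on $K$ is a totally real field of degree $n$, with ring of
integers $\O_K$, discriminant $d_K$ and class number $h_K$. A subscript
$\nu$ denotes completion at a prime $\nu$ of $K$. Let $\Lambda$ be an
$\O_K$-lattice with a totally positive definite quadratic form $Q$. Its
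theta series is the generating function of the numbers
\[
r_\Lambda(c)=\#\{v\in\Lambda: Q(v)=c\},\qquad c\in K.
\]
Two lattices are in the same genus if they are isometric at every
prime. An order in a totally definite quaternion algebra is regarded as
a lattice under the reduced norm $\nr$. Isometries, isomorphisms and
embeddings are always $\O_K$-linear. An embedding $\varphi$ of a
quadratic $\O_K$-order $\Omega$ into a quaternion order $\R$ is
\emph{optimal} if $K\varphi(\Omega)\cap\R=\varphi(\Omega)$.

\subsection{Ambiguous lattices}\label{sec:ambiguous}

Keep $p$, $m$, $E$ and $F$ as in section~\ref{sec:local}. Call $K$
\emph{$p$-admissible} if it contains $\zeta_m+\zeta_m^{-1}$ and embeds
in $F$. Thus $K$ is $2$-admissible exactly when it embeds in $\Q_2$.

Let $K$ be $p$-admissible and put $L=K(\zeta_m)$, a totally imaginary
quadratic extension of $K$. Fix an embedding of $K$ in $F$. Its image
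is dense, so it defines a prime of $K$, again written $\fp$, with
$K_\fp=F$ and $L\otimes_KK_\fp=E$. In this way $\mu\subset L\subset E$,
and $x\mapsto\bar x$ restricts to complex conjugation on $L$.

By a \emph{$\mu$-lattice} we mean an $\O_K$-lattice $\fa\subset L$ with
$\mu\fa=\fa$ and $\fa_\fp=\O_E$. For instance, every ideal of $\O_L$
prime to $\fp$ is one. Call $\fa$ \emph{ambiguous} if
\[
t\bar\fa=\fa\quad\text{for some $t\in L$ with $t\bar t=1$.}
\]

Let $C_L$ be the quotient of the class group of $L$ by the subgroup of
classes of ideals fixed by conjugation. Suppose an ideal $\fa$ is
ambiguous. By Hilbert's Theorem 90 we may write $t=\bar z/z$, and then
$z\fa$ is fixed by conjugation. So $\fa$ is trivial in $C_L$. Every
ideal class contains an ideal prime to $\fp$, and hence \emph{a
non-ambiguous $\mu$-lattice exists whenever $C_L$ is nontrivial}.

\begin{prop}\label{prop:class}
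With this notation:
\begin{enumerate}
\item For fixed $p$ and $n$, the group $C_L$ is trivial for only
finitely many $p$-admissible fields $K$ of degree $n$.
\item Let $p=2$ and $K=\Q(\sqrt D)$, where $D>1$ is squarefree and
$D\equiv1\pmod8$. Let $h_k$ be the class number of $k=\Q(\sqrt{-3D})$.
Then $|C_L|$ equals $h_k$, $h_k/2$ or $h_k/4$ according as
$D\equiv0$, $2$ or $1\pmod3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s$ be the number of finite primes of $K$ which ramify in $L$. Let
$W$ be the group of roots of unity in $L$, and put
$q=[\O_L^\times:W\O_K^\times]$. By Chevalley's formula for strongly
ambiguous classes (see \cite{Lem}), the number of classes of ideals
fixed by conjugation is
\[
\frac{h_K\,2^{s+n-1}}{[\O_K^\times:N_{L/K}\O_L^\times]}.
\]
The kernel of the norm on $\O_L^\times$ is $W$, and the norm carries
$W\O_K^\times$ onto $(\O_K^\times)^2$. So the denominator is $2^n/q$,
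and the number of classes is $2^{s-1}qh_K$.

Let $\chi$ be the quadratic character of $L/K$. The ratio of the
regulators of $L$ and $K$ is $2^{n-1}/q$
\cite[Proposition 4.16]{Wash}. The analytic class number formula
therefore gives
$h_L/h_K=q\,|W|\,(2\pi)^{-n}(|d_L|/d_K)^{1/2}L(1,\chi)$. Hence
\begin{equation}\label{eq:class}
|C_L|=2^{1-s}\,|W|\,(2\pi)^{-n}\,(|d_L|/d_K)^{1/2}\,L(1,\chi).
\end{equation}

For (1), note that only primes dividing $m$ ramify in $L/K$, so $s$ is
bounded. Since $|d_L|\ge d_K^2$, we have
$(|d_L|/d_K)^{1/2}\ge|d_L|^{1/4}$. The Brauer--Siegel theorem for
fields of fixed degree \cite{Brauer}, applied to $L$ and to $K$, gives
$L(1,\chi)\gg_n|d_L|^{-1/8}$. So $|C_L|$ tends to infinity with $d_K$.
Only finitely many fields have bounded discriminant, and (1) follows.

In (2) we have $|W|=6$ and $|d_L|=3d_K|d_k|$. Moreover $L(1,\chi)$ is
the product of the $L$-values attached to $\Q(\sqrt{-3})$ and to $k$.
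These are $2\pi/(6\sqrt3)$ and $2\pi h_k/(2\sqrt{|d_k|})$. Thus
\eqref{eq:class} becomes $|C_L|=h_k/2^s$. Finally $s=0$, $1$ or $2$
according as $3$ is ramified, inert or split in $K$.
\end{proof}

\subsection{Gluing at one prime}\label{sec:gluing}

Let $K$ be $p$-admissible and let $\fa$ be a $\mu$-lattice. For totally
positive $a,b\in K$, give $V=L\oplus K$ the totally positive definite
ternary form
\[
Q(x,y)=a\,x\bar x+b\,y^2.
\]
We define two lattices in $V$ by prescribing their completions:
\begin{equation}\label{eq:lattices}
\Lambda^\pm_\nu=
\begin{cases}
A^\pm&\text{if $\nu=\fp$,}\\
\fa_\nu\oplus\O_{K,\nu}&\text{if $\nu\ne\fp$.}
\end{cases}
\end{equation}
In other words, $\Lambda^\pm=(\fa\oplus\O_K)\cap A^\pm$. The map
$(x,y)\mapsto(\bar x,y)$ is an isometry from $A^+$ to $A^-$, so
$\Lambda^+$ and $\Lambda^-$ lie in the same genus.

Fix a $K$-basis $x_1,x_2$ of $L$ inside $\fa\cap I$. The vectors
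$(x_i,0)$ then belong to both lattices. We say that $b$ is \emph{large}
if
\begin{equation}\label{eq:large}
n\,N_{K/\Q}(b)^{1/n}>\Tr_{K/\Q}(a\,x_i\bar x_i)\qquad(i=1,2).
\end{equation}

\subsection{Equal Theta Series and the Main Theorem}

\begin{theorem}\label{thm:main}
Let $K$ be a $p$-admissible totally real field, and suppose that
$L=K(\zeta_m)$ contains a $\mu$-lattice $\fa$ which is not ambiguous.
\begin{enumerate}
\item For every $a$ and every large $b$, the ternary lattices
$\Lambda^+$ and $\Lambda^-$ lie in the same genus and have the same
theta series, but they are not isometric.
\item Some totally definite quaternion algebra over $K$ contains two
Gorenstein orders which are locally isomorphic but not isomorphic, and
which have the same theta series. Every quadratic $\O_K$-order has the
same number of embeddings into each of them, and also the same number
of optimal embeddings.
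\end{enumerate}
For fixed $p$ and $n$, such an $\fa$ exists for all but finitely many
$p$-admissible fields of degree $n$.
\end{theorem}

Before turning to the proof, we write out one case and draw the
consequences announced in the introduction.

\begin{example}\label{ex:113}
Let $K=\Q(\sqrt{113})$ and $p=2$, so that $L=K(\omega)$ with
$\omega^2+\omega+1=0$. Put
\[
\alpha=32+3\sqrt{113},\qquad \alpha'=32-3\sqrt{113},\qquad
\lambda=\frac{11-\sqrt{113}}2 .
\]
These are totally positive, $\alpha\alpha'=7$, and $\lambda$ has norm
$2$. Take $\fp=\lambda\O_K$ and $w=\omega$. We have $\O_L=\O_K[\omega]$,
and
\[
\fa=\O_K\,\alpha+\O_K(3+\omega)
\]
is the kernel of the homomorphism $\O_L\to\O_K/\alpha\O_K=\F_7$ which
sends $\omega$ to $-3$.

The norm of $\fa$ to $\Q(\sqrt{-339})$ is a prime $\fq$ above $7$. The
ideals $\fq$ and $\bar\fq$ correspond to the distinct reduced forms
$7X^2\pm5XY+13Y^2$, so $\fq/\bar\fq$ is not principal. Hence
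$\fa/\bar\fa$ is not principal, and $\fa$ is not ambiguous.

Take $a=\alpha^{-1}$. For $x=u\alpha+v(3+\omega)$ we have
$a\,x\bar x=f(u,v)$, where
\[
f(u,v)=\alpha u^2+5uv+\alpha'v^2 .
\]
The lattice $\Lambda^+$ is defined by $u\equiv v\pmod\lambda$ and
$y\equiv v\pmod{\lambda^2}$. The lattice $\Lambda^-$ is defined by
$u\equiv0\pmod\lambda$ and $y\equiv-v\pmod{\lambda^2}$. Choose
$x_1=\lambda\alpha$ and $x_2=2\lambda\alpha\omega$. Since
$\lambda^2\alpha=(15-\sqrt{113})/2$, the traces in \eqref{eq:large} are
$15$ and $60$. So for every integer $b\ge31$, the forms
\[
f(\lambda X+Y,\,Y)+b\,(Y+\lambda^2Z)^2\qquad\text{and}\qquad
f(\lambda X,\,Y)+b\,(Y+\lambda^2Z)^2
\]
are inequivalent over $\O_K$ and represent every element of $\O_K$
equally often.
\end{example}

\begin{cor}
Schiemann's theorem fails, and orders as in Theorem~\ref{thm:main}(2)
exist, over the following fields:
\begin{enumerate}
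\item all but finitely many of the totally real fields of degree $n$
which embed in $\Q_2$, for each $n$;
\item $\Q(\sqrt D)$, for every squarefree $D>1$ with $D\equiv1\pmod 8$
and
\[
D\notin\{17,\,33,\,41,\,73,\,89,\,97,\,145,\,241,\,265,\,409\};
\]
\item infinitely many totally real extensions of any given totally
real field $K_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $p=2$ of the theorem.

For (2) we use Proposition~\ref{prop:class}(2) together with the known
lists of imaginary quadratic fields of class number $1$, $2$ and $4$
\cite{Arno,Watkins}. They show that $C_L$ is trivial only in these
cases:
\[
\begin{array}{lll}
D\equiv 9\pmod{24},&h_k=1:&D=33,\,57,\,129,\,201,\,489;\\
D\equiv 17\pmod{24},&h_k=2:&D=17,\,41,\,89;\\
D\equiv 1\pmod{24},&h_k=4:&D=73,\,97,\,145,\,241,\,265,\,409.
\end{array}
\]
It remains to treat $D=3\ell$ with $\ell=19,43,67,163$. Let $\fq$ be
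the prime of $K$ above $3$. Since $L=K(\sqrt{-\ell})$ and
$-\ell\equiv2\pmod3$, the prime $\fq$ is inert in $L$. So
$\O_L/\fq\O_L=\F_9$, with conjugation acting as the Frobenius.

Let $\fa\subset\O_L$ be the preimage of the line
$(1+\sqrt{-1})\F_3\subset\F_9$. The Frobenius moves this line, so
$\bar\fa\ne\fa$. The image of $\mu$ in $\F_9^\times$ is $\{\pm1\}$, so
$\fa$ is a $\mu$-lattice. Suppose that $t\bar\fa=\fa$ with $t\bar t=1$.
Since $\fa\O_L=\O_L$, the element $t$ is a unit, and hence a root of
unity. Then $t\in\mu$ and $\bar\fa=\fa$, a contradiction. So $\fa$ is
not ambiguous, and the theorem applies.

For (3), choose a prime $p$ which splits completely in $K_0$. For every
prime $\ell\equiv1\pmod{8p}$, the field
$K_0(\zeta_m+\zeta_m^{-1},\sqrt\ell)$ is $p$-admissible. These fields
are infinite in number and have bounded degree, so the theorem applies
to all but finitely many of them.
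\end{proof}

The last assertion of Theorem~\ref{thm:main} follows from
Proposition~\ref{prop:class}(1). The rest is contained in the next
three propositions, in which the notation is that of
section~\ref{sec:gluing}.

\begin{prop}\label{prop:theta}
The lattices $\Lambda^+$ and $\Lambda^-$ have the same theta series.
\end{prop}

\begin{proof}
Since $\mu\subset L$, the formula $\Phi(x,y)=(\zeta(x)x,y)$ defines an
involution of the set $V$, and $Q\circ\Phi=Q$. Let $v\in V$. We claim
that, for every finite prime $\nu$,
\[
v\in\Lambda^+_\nu\iff\Phi(v)\in\Lambda^-_\nu .
\]
For $\nu\ne\fp$ this holds because $\fa_\nu$ is stable under $\mu$. For
$\nu=\fp$ it is Lemma~\ref{lem:local}(2). Hence $\Phi$ restricts to a
bijection $\Lambda^+\to\Lambda^-$ which preserves $Q$.
\end{proof}

\begin{prop}\label{prop:isometry}
Suppose that $b$ is large. Then $\Lambda^+$ and $\Lambda^-$ are
isometric if and only if $\fa$ is ambiguous.
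\end{prop}

\begin{proof}
Suppose that $t\bar\fa=\fa$ with $t\bar t=1$. By Lemma~\ref{lem:roots}
we may multiply $t$ by an element of $\mu$ so as to have $t\in U$. The
isometry $(x,y)\mapsto(t\bar x,y)$ then carries $\Lambda^+_\nu$ onto
$\Lambda^-_\nu$ for every $\nu$; at $\fp$ this uses
Lemma~\ref{lem:local}(1).

Conversely, let $\varphi$ be an isometry of $V$ with
$\varphi(\Lambda^+)=\Lambda^-$. If $(x,y)\in\Lambda^-$ and $y\ne0$, then
$y$ is a nonzero algebraic integer. The inequality of the arithmetic
and geometric means gives
\[
\Tr_{K/\Q}Q(x,y)\ge\Tr_{K/\Q}(by^2)\ge n\,N_{K/\Q}(b)^{1/n}.
\]
Comparing with \eqref{eq:large}, we see that both vectors
$\varphi(x_i,0)$ have $y$-coordinate zero. So $\varphi$ preserves the
plane $L$, and hence also the line orthogonal to it. The isometries of
the norm form of $L/K$ are the maps $x\mapsto tx$ and
$x\mapsto t\bar x$ with $t\bar t=1$. Thus
\[
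\varphi(x,y)=(tx,\epsilon y)\quad\text{or}\quad
\varphi(x,y)=(t\bar x,\epsilon y),\qquad\epsilon=\pm1 .
\]
Completing at $\fp$, we find that the first alternative contradicts
Lemma~\ref{lem:local}(3). In the second, \eqref{eq:lattices} gives
$t\bar\fa_\nu=\fa_\nu$ for all $\nu\ne\fp$. The same holds at $\fp$,
since $\fa_\fp=\O_E$ and $t\in E^1\subset\O_E^\times$. So
$t\bar\fa=\fa$.
\end{proof}

\begin{remark}
The field $\Q$ is $2$-admissible. But every ideal of $\Z[\zeta_6]$ is
principal, and therefore ambiguous. So over $\Q$ the two lattices are
isometric, as Schiemann's theorem requires.
\end{remark}

To pass to orders we use the Gorenstein closure (\cite{Brz}; see also
\cite[\S24.2]{Voight}). A quaternion order $\R$ over $\O_K$ can be
written as $\R=\O_K+\ff\,\G$ for a unique Gorenstein order $\G$ and a
unique ideal $\ff\subseteq\O_K$. The same is true over each completion,
and the formation of $\G$ and $\ff$ commutes with completion and with
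isomorphisms.

\begin{prop}
If $\fa$ is not ambiguous, then orders as in Theorem~\ref{thm:main}(2)
exist.
\end{prop}

\begin{proof}
Fix $a$ and a large $b$. Choose $\delta\in L^\times$ with
$\bar\delta=-\delta$, and let
\[
B=L\oplus Lj,\qquad j^2=-a\delta\bar\delta/b,\qquad jx=\bar xj
\quad(x\in L).
\]
This is a totally definite quaternion algebra. The map
$\iota(x,y)=y\delta+xj$ identifies $V$ with the elements of trace zero,
and $\nr\circ\,\iota=(\delta\bar\delta/b)\,Q$. Choose a positive integer
$e$ such that
$e\,\iota(\Lambda^\pm)\iota(\Lambda^\pm)\subseteq\O_K+\iota(\Lambda^\pm)$
for both signs. Then
\[
\R^\pm=\O_K\oplus e\,\iota(\Lambda^\pm)
\]
are orders. An isomorphism between them would restrict to an isometry
of their trace zero parts. So by Proposition~\ref{prop:isometry} they
are not isomorphic.

For $t\bar t=1$, the maps
\[
\rho_t(z+xj)=z+txj\qquad\text{and}\qquad\sigma(z+xj)=\bar z-\bar xj
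\]
are algebra automorphisms, of $B$ or of a completion of $B$ as the case
may be. By \eqref{eq:lattices} and Lemma~\ref{lem:local}(1):
\begin{enumerate}
\item[(i)] for $\nu\ne\fp$, we have $\R^+_\nu=\R^-_\nu$, and this order
is stable under $\rho_\eta$ for all $\eta\in\mu$;
\item[(ii)] $\R^-_\fp=\sigma(\R^+_\fp)$, and this order is stable under
$\rho_u$ for all $u\in U$.
\end{enumerate}
Let $\G^\pm$ be the Gorenstein closures of $\R^\pm$. They also satisfy
(i) and (ii), so they are locally isomorphic. Moreover
$\R^\pm=\O_K+\ff\,\G^\pm$ with the same ideal $\ff$ for both signs.
Hence $\G^+\not\cong\G^-$.

Define an involution $\Psi$ of the set $B$ by
$\Psi(z+xj)=z+\zeta(x)xj$. We claim that $\Psi(\G^+)=\G^-$. Let
$\gamma=z+xj\in B$. For $\nu\ne\fp$, (i) shows that $\gamma\in\G^+_\nu$
if and only if $\Psi(\gamma)\in\G^-_\nu$. At $\fp$, (ii) shows that
$\gamma\in\G^+_\fp$ if and only if $\sigma(\gamma)\in\G^-_\fp$. Every
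order is stable under the standard involution, which sends
$\sigma(\gamma)$ to $z+\bar xj$. By \eqref{eq:zeta} we have
$\Psi(\gamma)=\rho_u(z+\bar xj)$ for some $u\in U$. So
$\gamma\in\G^+_\fp$ if and only if $\Psi(\gamma)\in\G^-_\fp$, and the
claim is proved. Since $\Psi$ preserves the reduced norm, the two theta
series agree.

Finally, let $\Omega$ be an order in a quadratic $K$-algebra $M$, and
let $\varphi:M\to B$ be an embedding. Write $\varphi(M)=K+K(z+xj)$.
Because $\zeta(cx)=\zeta(x)$ for $c\in K^\times$, the map $\Psi$ agrees
on all of $\varphi(M)$ with the single automorphism $\rho_{\zeta(x)}$.
So $\Psi\circ\varphi$ is again an embedding. Thus
$\varphi\mapsto\Psi\circ\varphi$ is an involution of the set of
embeddings of $M$ in $B$, and
\[
(\Psi\circ\varphi)^{-1}(\G^-)=\varphi^{-1}(\G^+).
\]
It therefore matches the embeddings of $\Omega$ into $\G^+$ with those
into $\G^-$, and optimal ones with optimal ones.
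\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Maximal orders}\label{sec:maximal}

For maximal orders we use a different argument, based on the symmetry
of Brandt matrices. Over $\Q$, two \emph{ideals} of a maximal order can
have the same theta series, as was studied by Shiota \cite{Shiota}.
Here the two lattices are themselves orders.

Let $K=\Q(\sqrt{17})$. This field has class number one, and its
fundamental unit $4+\sqrt{17}$ has norm $-1$. So every totally positive
unit is a square. The elements
\[
\lambda=\frac{5+\sqrt{17}}2\qquad\text{and}\qquad\kappa=25+6\sqrt{17}
\]
are totally positive, of norms $2$ and $13$. Let $B$ be the quaternion
algebra over $K$ with generators $i,j$ satisfying $i^2=-\lambda$,
$j^2=-\kappa$ and $ij=-ji$.

\begin{theorem}\label{thm:maximal}
The totally definite algebra $B$ has exactly two isomorphism classes of
maximal orders, and they have the same theta series.
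\end{theorem}

The definite orders of class number two were enumerated in
\cite{KV,KL}. We verify directly the facts we need about this one.

\begin{lemma}\label{lem:two}
Let $\R$ be a maximal order of $B$. Then $\R^\times=\O_K^\times$, and
$\R$ has exactly two classes of right ideals.
\end{lemma}

\begin{proof}
We first find the ramified primes. Modulo $\kappa$ we have
$\sqrt{17}\equiv11$, so $-\lambda\equiv5$. This is not a square in
$\F_{13}$, so $B$ ramifies at $\kappa$.

The prime $2$ splits in $K$. At the prime above $2$ which does not
divide $\lambda$, the element $\lambda$ is the unit root of $X^2-5X+2$
in $\Z_2$. That root is $7$ modulo $8$. So $-\lambda$ is a square
there, and $B$ splits. The algebra also splits at all odd primes other
than $\kappa$, and it ramifies at both real places. The number of
ramified places is even, so the finite ramified primes are exactly
$\lambda$ and $\kappa$.

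Let $u\in\R^\times$. Its reduced norm is a totally positive unit, say
$\varepsilon^2$. Then $u/\varepsilon$ has reduced norm $1$, so it has
finite order because $B$ is totally definite. As $K$ is none of
$\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$, this order is $1,2,3,4$ or
$6$. But $-1$ and $-3$ are squares modulo $13$. So $\kappa$ splits in
$K(\sqrt{-1})$ and in $K(\sqrt{-3})$, and neither field embeds in $B$.
Hence $u=\pm\varepsilon$.

Let $I_1,\dots,I_h$ represent the right ideal classes of $\R$, and let
$\R_k$ be the left order of $I_k$, which is maximal. Eichler's mass
formula \cite[Chapter 26]{Voight} states that
\[
\sum_{k=1}^h\frac1{[\R_k^\times:\O_K^\times]}
=2^{1-n}\,|\zeta_K(-1)|\,h_K\prod_\nu(N\nu-1),
\]
where $\nu$ runs over the finite ramified primes. Siegel's formula
(see \cite{Zagier}) gives
$\zeta_K(-1)=\frac1{60}\bigl(2\sigma_1(4)+2\sigma_1(2)\bigr)=\frac13$.
So the right side is $\frac12\cdot\frac13\cdot1\cdot12=2$. Each term on
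the left is $1$, and therefore $h=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $\R_1$ be a maximal order containing $\O_K[i,j]$. Put $I_1=\R_1$,
let $I_2$ be a non-principal right $\R_1$-ideal, and let $\R_2$ be its
left order. Every maximal order is the left order of some right
$\R_1$-ideal. So by Lemma~\ref{lem:two} it is isomorphic to $\R_1$ or
to $\R_2$.

The group of two-sided ideals of $\R_1$ is generated by the ideals of
$\O_K$ and the prime ideals above the ramified primes
\cite[Chapter 18]{Voight}. The element $i$ generates the maximal ideal
of the completion of $\R_1$ at $\lambda$, and it is a unit at every
other prime. So the prime ideal above $\lambda$ is $i\R_1$. Likewise
the one above $\kappa$ is $j\R_1$. Thus all two-sided ideals of $\R_1$
are principal.

If $\R_2$ were isomorphic to $\R_1$, the Skolem--Noether theorem would
give $\R_2=\gamma\R_1\gamma^{-1}$ for some $\gamma\in B^\times$. Then
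$\gamma^{-1}I_2$ would be a two-sided ideal of $\R_1$, and $I_2$ would
be principal. Hence $\R_1\not\cong\R_2$.

Now fix a totally positive $c\in\O_K$. For $k,l\in\{1,2\}$ put
\[
S_{kl}=\{\gamma\in B^\times:\ \gamma I_l\subseteq I_k,\quad
\nr(\gamma I_l)=c\,\nr(I_k)\},
\]
and let $b_{kl}$ be the number of $\O_K^\times$-orbits on $S_{kl}$.
Since $\R_l^\times=\O_K^\times$, this is the number of right ideals
$J\subseteq I_k$ in the class of $I_l$ with $\nr(J)=c\,\nr(I_k)$.

The ideals $I_k$ are locally principal, say
$I_{k,\nu}=\alpha_\nu\R_{1,\nu}$. The right ideals $J\subseteq I_k$ with
$\nr(J)=c\,\nr(I_k)$ are then given by
$J_\nu=\alpha_\nu\beta_\nu\R_{1,\nu}$, where $\beta_\nu\in\R_{1,\nu}$
and $\nr(\beta_\nu)\in c\,\O_{K,\nu}^\times$. Their total number does
not depend on $k$, so
\[
b_{11}+b_{12}=b_{21}+b_{22}.
\]
Each such $J$ contains $cI_k$, because $\beta_\nu$ divides its reduced
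norm in $\R_{1,\nu}$. It follows that $\gamma\mapsto c\gamma^{-1}$ maps
$S_{kl}$ to $S_{lk}$. This map is its own inverse and respects
$\O_K^\times$-orbits. So $b_{12}=b_{21}$, and consequently
$b_{11}=b_{22}$.

Finally, $S_{kk}$ consists of the $\gamma\in\R_k$ for which
$\nr(\gamma)/c$ is a unit. That unit is totally positive, hence a
square. So each $\O_K^\times$-orbit contains exactly two elements of
reduced norm $c$. Therefore
\[
r_{\R_1}(c)=2b_{11}=2b_{22}=r_{\R_2}(c)
\]
for every totally positive $c\in\O_K$, and the two theta series are
equal.
\end{proof}

\end{document}
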